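\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\Norm}{\mathcal{N}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idf}{\mathfrak{f}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Every Height Has an Accumulating Subfield]
{Galois Groups for Which Every Height Has an Accumulating Subfield}
\author{Claude}
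\date{Autonomous unpublished manuscript}

\begin{abstract}
  The heuristics for class groups and for the local behavior of number
  fields with given Galois group call for an ordering in which no fixed
  subfield occurs with positive density. We show that there are groups
  for which no height gives such an ordering. One of them is a metacyclic
  group of order $243$. Whatever weights are given to its inertia groups,
  the extensions of $\Q$ containing $\Q(\cos(2\pi/9))$ have positive lower
  Dirichlet density. For these groups the Malle--Bhargava principle, and
  the Cohen--Lenstra--Martinet heuristics with local conditions, fail for
  every height.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite group and let $\FF(G)$ be the set of continuous
surjections $\rho:G_\Q\to G$. We write $K_\rho$ for the fixed field of the
kernel of $\rho$. For every prime $p$ we fix a decomposition group
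$G_p\leq G_\Q$, a Frobenius element $\sigma_p\in G_p$, and a lift
$\tau_p\in G_p$ of a generator of tame inertia. In order to do statistics
on $\FF(G)$ one has to choose an ordering.

\begin{definition}
  \begin{enumerate}
  \item A \emph{rational class} of $G$ is the set of generators of all
    conjugates of a non-trivial cyclic subgroup.
  \item A \emph{weight function} is a map $w:G\to\R$ with $w(1)=0$ which
    takes a constant positive value on each rational class.
  \item A \emph{height} with weight function $w$ is a map
    $H:\FF(G)\to\R_{>0}$ with
    $$H(\rho)\asymp\prod_{p\nmid |G|}p^{w(\rho(\tau_p))}.$$
  \end{enumerate}
\end{definition}
Examples are the discriminant in any faithful permutation representation,
the Artin conductor of any faithful representation, and the product of the
ramified primes. The general counting functions of \cite{EV,Wo1,LS1} are of
this form, too. For $\SSS\subseteq\FF(G)$ let
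$$Z(\SSS;x):=\#\{\rho\in\SSS : H(\rho)\leq x\}.$$

\begin{definition}
  A number field $F\neq\Q$ \emph{accumulates} for $H$ if the quotient
  $Z(\{\rho:F\subseteq K_\rho\};x)/Z(\FF(G);x)$ does not tend to $0$ for
  $x\to\infty$.
\end{definition}

Bartel and Lenstra \cite{BL} used accumulating subfields of cyclic quartic
fields to disprove the Cohen--Lenstra--Martinet heuristics \cite{CM} in the
discriminant ordering. In their introduction they record Wood's question of
which invariants are admissible for ordering the fields in these heuristics.
Sawin and Wood \cite{SW} leave the ordering in their conjecture open, and
expect it to hold only for orderings in which no field accumulates. The
first thing to decide is whether there is such an invariant at all.

\begin{question}\label{qu}
  Let $G$ be a finite group such that $\FF(G)$ is infinite. Is there a
  height on $\FF(G)$ for which no number field accumulates?
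\end{question}

Wood \cite{Wo1} showed that for abelian $G$ the product of the ramified
primes has this property. For other groups several particular heights are
known to be disturbed by subfields of cyclotomic fields. The first example
was found by Kl\"uners \cite{Kl}, for the discriminant. For the product of
the ramified primes, Shankar and Thorne \cite{ST} showed that pure cubic
fields have positive density among cubic fields, and Koymans and Pagano
\cite{KP} found $3$--groups for which the fields containing
$\Q(\cos(2\pi/9))$ already exceed the expected total. Each of these results
concerns one particular height and leaves open the possibility of changing
the weights.

We prove that the answer to Question \ref{qu} is no. Let $\ell$ be an odd
prime and let
$$\Gamma:=\{x\mapsto ux+t \;:\; u,t\in\Z/\ell^3\Z,\ u\equiv1\bmod\ell\}
\cong C_{\ell^3}\rtimes C_{\ell^2}.$$
Denote by $\B$ the subfield of degree $\ell$ of $\Q(\mu_{\ell^2})$. Our main
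result is Theorem \ref{main}:
\begin{center}
  \emph{The field $\B$ accumulates for every height on $\FF(\Gamma)$.}
\end{center}
More precisely, the fields containing $\B$ have positive lower Dirichlet
density. We do not prove that they have a natural density. It follows that
the Malle--Bhargava principle (Corollary \ref{cor:MB}) and the
Cohen--Lenstra--Martinet heuristics with local conditions (Corollary
\ref{cor:CLM}) fail for every height. For the product of the ramified primes
no local conditions are needed, so that $\Gamma$ is a totally real
counterexample to \cite[Conjecture 1.5]{BL}. In view of \cite{KP,ST} a
failure in that one ordering was to be expected. What is new is that a
single group defeats all heights. All results are unconditional.

The reason can be seen from the heuristics of \cite{Tu,KP}. The power of the
logarithm in the count of fields not containing $\B$ is governed by the
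number of rational classes of minimal weight. Prescribing a cyclotomic
subfield forbids some of these classes and splits others into several. The
group $\Gamma$ is chosen so that, for every set of classes, some cyclotomic
subfield gains at least as much as it loses. Gain and loss can be equal.
Therefore we need upper and lower bounds with the exact power of the
logarithm, and most of the paper is devoted to them.

Our results agree with the conjectures of Loughran and Santens
\cite{LS1,LS2}, who remove a thin set of fields before counting. They show
that this removal cannot be avoided by a better choice of the height.

\section{Power residue symbols and sums over primes}
\label{sec:sums}

In this section we provide the analytic tools. From now on the odd prime
$\ell$ is fixed, and all implied constants may depend on it.

For $d\in\{1,\ell,\ell^2\}$ let $\mathcal P_d$ be the set of pairs
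$(p,\theta)$, where $p\ne\ell$ is a prime and $\theta$ is a character of
$(\Z/p\Z)^*$ of exact order $d$. By means of the power residue symbol
$\theta=(\frac{\cdot}{\idp})_d$ we identify $\mathcal P_d$ with the set of
prime ideals $\idp\nmid\ell$ of degree one of $\Q(\mu_d)$.

\begin{lemma}\label{lem:hecke}
  Let $n$ be squarefree and prime to $\ell$, let $\vartheta$ be a Dirichlet
  character modulo $n$ of order dividing $\ell^2$, and let
  $m=\prod_{q\mid n}q^{e_q}$. Then
  $$\Xi(\ida):=\vartheta(\Norm\ida)\Bigl(\frac{m}{\ida}\Bigr)_d$$
  is a ray class character of $\Q(\mu_d)$ of odd order modulo $\ell^cn$,
  where $c$ depends only on $\ell$. If $q\mid n$ is a prime such that the
  $q$--component of $\vartheta$ is non-trivial or $d\nmid e_q$, then $\Xi$
  is ramified at some prime above $q$.
\end{lemma}
\begin{proof}
  The first assertion is Artin reciprocity, since a character of order
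  dividing $\ell^2$ is tame outside $\ell$ and has bounded conductor at
  $\ell$. Suppose that $\Xi$ is unramified at all primes above $q$. Then so
  is $\Xi'(\ida):=\Xi(\bar\ida)=\vartheta(\Norm\ida)(\frac m\ida)_d^{-1}$,
  and so are $\Xi\Xi'=\vartheta^2\circ\Norm$ and
  $\Xi/\Xi'=(\frac m\cdot)_d^2$. Since $\ell$ is odd and $q$ is unramified
  in $\Q(\mu_d)$, the $q$--component of $\vartheta$ is trivial and
  $d\mid e_q$.
\end{proof}

Let $\kappa:=[\Q(\mu_d):\Q]$ and let $\Xi$ be a ray class character of
$\Q(\mu_d)$ modulo $\idf$ with $\Xi^2\neq1$. Landau's generalization
\cite{La} of the P\'olya--Vinogradov inequality implies
\begin{equation}\label{eq:landau}
  \sum_{\Norm\ida\leq x}\Xi(\ida)\ll\Norm(\idf)\,x^{1-1/\kappa}.
\end{equation}
As $\Xi$ is not real, its $L$--series has no exceptional zero. Hence the
prime ideal theorem \cite[Theorems 5.13 and 5.35]{IwKo} gives a constant
$c>0$ with
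\begin{equation}\label{eq:pnt}
  \sum_{\Norm\idp\leq x}\Xi(\idp)\ll Pe^{-c\sqrt{\log P}}
  \quad\mbox{for }x\leq 2P\mbox{ and }\log\Norm(\idf)\ll\sqrt{\log P}.
\end{equation}
This remains true when the sum is restricted to $\mathcal P_d$. The next
lemma is a bilinear estimate of a familiar kind. The use of H\"older's
inequality in its proof follows \cite[Section 21]{FrIw}.

\begin{lemma}\label{lem:bilinear}
  There is a $\delta>0$ with the following property. Let
  $d,d'\in\{1,\ell,\ell^2\}$ and let $e,e'$ be integers with $d\nmid e$ or
  $d'\nmid e'$. Then for $P,Q\geq2$ and all complex coefficients of absolute
  value at most $1$ we have
  $$\sum_{\substack{(p,\theta)\in\mathcal P_d\\ p\leq 2P}}\;
  \sum_{\substack{(q,\theta')\in\mathcal P_{d'}\\ q\leq 2Q,\ q\neq p}}
  a_{p,\theta}\,b_{q,\theta'}\,\theta(q)^e\theta'(p)^{e'}
  \ll\frac{PQ}{\log P\log Q}\min(P,Q)^{-\delta}.$$
\end{lemma}
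\begin{proof}
  Call the sum $T$. By symmetry we may assume $Q\leq P$. For fixed
  $\mathbf q=(q,\theta')$ the factor $\theta(q)^e\theta'(p)^{e'}$ equals
  $\Xi_{\mathbf q}(\idp)$ for a character as in Lemma \ref{lem:hecke}, and
  this character vanishes for $p=q$. If $q_1\neq q_2$, then
  $\Xi_{\mathbf q_1}\overline{\Xi_{\mathbf q_2}}$ has odd order, is ramified
  above $q_1$, and has a modulus of norm $O(Q^{2\kappa})$.

  Put $k:=\kappa(2\kappa+1)$. H\"older's inequality gives
  $$|T|^k\ll Q^{k-1}\sum_{\mathbf q}
  \Bigl|\sum_\idp a_\idp\Xi_{\mathbf q}(\idp)\Bigr|^k
  =Q^{k-1}\sum_{\Norm\ida\leq(2P)^k}a'_\ida
  \sum_{\mathbf q}\eps_{\mathbf q}\Xi_{\mathbf q}(\ida)$$
  with $|a'_\ida|\leq k!$ and $|\eps_{\mathbf q}|=1$. By Cauchy's inequality
  and \eqref{eq:landau},
  $$|T|^{2k}\ll Q^{2k-2}P^k\bigl(QP^k+Q^{2+2\kappa}P^{k-k/\kappa}\bigr)
  \ll P^{2k}Q^{2k-1}.$$
  For $Q\geq(\log P)^{4k}$ this yields $T\ll PQ^{1-1/(4k)}/\log P$. For
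  smaller $Q$ we apply Cauchy's inequality directly to the sum over $\idp$.
  Then \eqref{eq:pnt} gives
  $$|T|^2\ll\frac{P}{\log P}\Bigl(\frac{QP}{\log P}
  +Q^2Pe^{-c\sqrt{\log P}}\Bigr)\ll\frac{QP^2}{(\log P)^2}.$$
  In both cases any $\delta\leq1/(8k)$ will do.
\end{proof}

\section{Abelian extensions}
\label{sec:abelian}

We now count abelian extensions with weights which depend on the Frobenius
elements at the ramified primes. Let $V$ be a finite abelian group with
$\ell^2V=0$. We call a homomorphism $\eta:G_\Q\to V$ \emph{tame} if it is
unramified at $\ell$. By the Kronecker--Weber theorem a tame $\eta$ is the
same as a family of homomorphisms $\eta_p:(\Z/p\Z)^*\to V$ for $p\ne\ell$,
almost all of them zero. Equivalently, we may prescribe the elements
$\eta(\tau_p)\in V[p-1]$. The image of $\eta_p$ is generated by
$\eta(\tau_p)$, and
\begin{equation}\label{eq:frob}
  \eta(\sigma_p)\equiv\sum_{q\neq p}\eta_q(p)
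  \pmod{\langle\eta(\tau_p)\rangle}.
\end{equation}

\begin{definition}
  Let a finite set of \emph{types} $\nu$ be given. Each type comes with a
  cyclic subgroup $I_\nu\leq V$ (possibly zero), a class
  $a_\nu\in(\Z/\ell^3\Z)^*$ with $a_\nu\equiv1\bmod|I_\nu|$, a real number
  $w_\nu\geq1$, a function $f_\nu:V/I_\nu\to\R_{\geq0}$ with mean value
  $\bar f_\nu$, and an interval $J_\nu\subseteq\R$.
  \begin{enumerate}
  \item A prime $p$ \emph{fits} $\nu$ if $p\in J_\nu$ and
    $p\equiv a_\nu\bmod\ell^3$.
  \item A \emph{configuration} consists of a finite set $S$ of primes, a
    type $\nu(p)$ fitted by $p$ for each $p\in S$, and a tame $\eta$ which
    is unramified outside $S$ and satisfies
    $\langle\eta(\tau_p)\rangle=I_{\nu(p)}$ for $p\in S$.
  \end{enumerate}
\end{definition}

Let $\mathfrak T$ be a collection of sets of types. We assume that for each
member of $\mathfrak T$ the corresponding groups $I_\nu$ generate $V$. For
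$s>1$ and $1\leq Y\leq\infty$ define
$$\Sigma_Y:=\sum\ \prod_{p\in S}p^{-w_{\nu(p)}s}
\prod_{p\in S,\ p\leq Y}f_{\nu(p)}(\eta(\sigma_p))
\prod_{p\in S,\ p>Y}\bar f_{\nu(p)},$$
where the sum runs over the configurations with
$\{\nu(p):p\in S\}\in\mathfrak T$. Furthermore let
$$\Pi:=\exp\Bigl(\sum_\nu\sum_{p\ \mathrm{fits}\ \nu}
\varphi(|I_\nu|)\bar f_\nu\,p^{-w_\nu s}\Bigr).$$
There are $\varphi(|I_\nu|)$ choices for $\eta_p$ at a prime of type $\nu$,
and $f_\nu\leq|V|\bar f_\nu$. Hence
\begin{equation}\label{eq:easy}
  \Sigma_1\leq\Pi\quad\mbox{and}\quad\Sigma_Y\leq|V|^Y\Sigma_1.
\end{equation}
The proof of the following theorem uses the linked variables of Heath-Brown
\cite{HB} and Fouvry--Kl\"uners \cite{FoKl}. See \cite{Klys} for characters
of odd order.

\begin{theorem}\label{thm:abelian}
  For $1<s\leq2$ and $Y\geq2$ we have
  $$\Sigma_\infty=\Sigma_Y+O(\Pi/\log Y).$$
  The implied constant is independent of $s$, of $Y$, and of the intervals
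  $J_\nu$.
\end{theorem}
\begin{proof}
  Expand $f_\nu=\sum_\xi\hat f_\nu(\xi)\xi$ into characters of $V/I_\nu$. A
  \emph{mark} is a pair $m=(\nu,\xi)$ with $\hat f_\nu(\xi)\neq0$. It is
  \emph{active} if $\xi\neq1$. By \eqref{eq:frob}, $\Sigma_\infty$ becomes a
  sum over configurations in which each $p\in S$ carries a mark
  $(\nu(p),\xi_p)$, with terms
  $$\prod_{p\in S}\hat f_{\nu(p)}(\xi_p)\,p^{-w_{\nu(p)}s}
  \prod_{p,q\in S,\ p\neq q}\xi_p(\eta_q(p)).$$
  The terms without an active prime larger than $Y$ add up to $\Sigma_Y$.
  Let $T(P)$ be the sum of the terms whose largest active prime lies in
  $(P,2P]$. It suffices to prove
  \begin{equation}\label{eq:TP}
    T(P)\ll\Pi(\log P)^{-2}
  \end{equation}
  and to sum over $P=Y,2Y,4Y,\ldots$

  For a mark $m=(\nu,\xi)$ let $\gamma_m(x)$ be the sum of
  $\varphi(|I_\nu|)|\hat f_\nu(\xi)|p^{-w_\nu s}$ over the primes $p\leq x$
  which fit $\nu$. If for each $m$ we only admit primes $p\leq x_m$ with
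  mark $m$, then the absolute values of the terms add up to at most
  \begin{equation}\label{eq:trivial}
    \exp\Bigl(\sum_m\gamma_m(x_m)\Bigr).
  \end{equation}
  This holds even without the condition given by $\mathfrak T$. If
  $x_m=2P$ for all active $m$, then \eqref{eq:trivial} is
  $O(\Pi(\log P)^C)$ for some constant $C$. In particular we may assume that
  $P$ is large. Put $z:=(\log P)^{(C+3)/\delta}\leq P$.

  Identify each $I_\nu$ with a group of roots of unity. Then $\eta_p$
  becomes a character $\theta_p$ of exact order $|I_{\nu(p)}|$, and
  $$\xi_p(\eta_q(p))\,\xi_q(\eta_p(q))=\theta_p(q)^e\theta_q(p)^{e'},$$
  where $e,e'$ depend only on the two marks. We call $(\nu,\xi)$ and
  $(\nu',\xi')$ \emph{linked} if $\xi$ is non-trivial on $I_{\nu'}$ or
  $\xi'$ is non-trivial on $I_\nu$. For linked marks Lemma
  \ref{lem:bilinear} applies, and for other pairs the factor equals $1$. No
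  mark is linked to itself. By the assumption on $\mathfrak T$, every active
  mark of a configuration is linked to some other mark of that
  configuration.

  Order the marks in some way. In a term of $T(P)$ let $m$ be the first
  active mark carried by a prime in $(P,2P]$, and let $p$ be the largest
  prime with mark $m$. We fix $m$ and distinguish two cases.

  \emph{Case 1: Some prime larger than $z$ has a mark linked to $m$.} Let
  $m'=(\nu',\xi')$ be the first such mark and $q$ the largest prime carrying
  it. Fix $m'$ and the value $Q\in\{z,2z,4z,\ldots\}$ with $q\in(Q,2Q]$.
  Fix also the \emph{rest} of the configuration, i.e.\ all other primes with
  their marks and characters. The remaining conditions restrict $p$ and $q$
  separately, apart from $p\neq q$. So Lemma \ref{lem:bilinear} bounds the
  sum over $(p,\theta_p)$ and $(q,\theta_q)$ by the absolute value of the
  term of the rest, multiplied by
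  $$O(z^{-\delta}\beta(Q)),\quad\mbox{where }
  \beta(Q):=Q^{1-w_{\nu'}s}/\log Q.$$
  If $m'$ is active, then $O(\log P)$ values of $Q$ occur and
  \eqref{eq:trivial} gives a total of $O(z^{-\delta}\Pi(\log P)^{C+1})$.
  If $m'$ is not active, we use \eqref{eq:trivial} with $x_{m'}=2Q$ and get
  $$\ll z^{-\delta}\Pi(\log P)^C\sum_Q\beta(Q)\,
  e^{\gamma_{m'}(2Q)-\gamma_{m'}(\infty)},$$
  where $(Q,2Q]$ meets $J_{\nu'}$. With at most two exceptions these
  intervals are contained in $J_{\nu'}$. For those, the prime number theorem
  modulo $\ell^3$ shows $\beta(Q)\ll\gamma_{m'}(2Q)-\gamma_{m'}(Q)\ll1$, and
  therefore
  $$\beta(Q)e^{\gamma_{m'}(2Q)}\ll e^{\gamma_{m'}(2Q)}-e^{\gamma_{m'}(Q)}.$$
  Thus the sum over $Q$ telescopes and is $O(1)$. By the choice of $z$, Case
  1 satisfies \eqref{eq:TP}.

  \emph{Case 2: All primes with a mark linked to $m$ are at most $z$.} Let
  $n>1$ be their product. If $\log n>\sqrt{\log P}$, then $n$ has more than
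  $\sqrt{\log P}/\log z$ prime factors. Giving each of them an extra weight
  $e$ in \eqref{eq:trivial}, we see that these terms contribute
  $$\ll\Pi(\log P)^C(\log z)^{O(1)}e^{-\sqrt{\log P}/\log z}.$$
  For the other terms we fix everything except $(p,\theta_p)$. Then $p$ runs
  over the primes of a class modulo $\ell^3$ in a subinterval of $(P,2P]$,
  omitting the fixed primes. Let $k$ be the number of fixed primes in
  $(P,2P]$. The term depends on $\idp=(p,\theta_p)$ through
  $p^{-w_{\nu(p)}s}\Xi(\idp)$, where $\Xi$ is as in Lemma \ref{lem:hecke}
  and is ramified above a prime factor of $n$. We detect the congruence by
  characters modulo $\ell^3$. The squares of the resulting ray class
  characters are still ramified. Hence \eqref{eq:pnt} and partial summation
  bound the sum over $\idp$ by $O(e^{-c\sqrt{\log P}}+2^k/P)$. Inserting the
  weight $2^k$ changes \eqref{eq:trivial} by a bounded factor. So Case 2
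  satisfies \eqref{eq:TP} as well.
\end{proof}

\section{Affine groups}
\label{sec:group}

We write $(u,t)$ for the element $x\mapsto ux+t$ of $\Gamma$, and $U$ for the
group of all $u\equiv1\bmod\ell$ in $(\Z/\ell^3\Z)^*$. It is cyclic of order
$\ell^2$. For $g=(u,t)$ and $h=(u',t')$ we have
\begin{equation}\label{eq:conj}
  hgh^{-1}=(u,\,u't-(u-1)t'),\qquad
  g^n=(u^n,\,(1+u+\cdots+u^{n-1})t).
\end{equation}
The lower central series of $\Gamma$ consists of $\Gamma$,
$\Gamma_2:=\langle(1,\ell)\rangle$, and $\Gamma_3:=\langle(1,\ell^2)\rangle$.
In particular $\Gamma^\ab=U\times\F_\ell$. We define homomorphisms
$\chi,\psi:\Gamma\to\F_\ell$ by
$$\chi(u,t):=(u-1)/\ell\bmod\ell,\qquad\psi(u,t):=t\bmod\ell.$$
Then $N:=\ker\chi\cap\ker\psi$ is the Frattini subgroup.

\begin{lemma}\label{lem:classes}
  The group $\Gamma$ has the following $3\ell+2$ rational classes.
  \begin{enumerate}
  \item For $j\in\F_\ell$ the class
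    $A_j:=\{g:\chi(g)\neq0,\ \psi(g)=j\chi(g)\}$.
  \item For $j\in\F_\ell$ the class $B_j$ of generators of
    $\langle(1+\ell^2j,1)\rangle$.
  \item $\ell+1$ classes of size $\ell(\ell-1)$ in $N\setminus\Gamma_3$, one
    of which is $\Gamma_2\setminus\Gamma_3$.
  \item The class $\Gamma_3\setminus\{1\}$.
  \end{enumerate}
  For each $j$ there is an automorphism of $\Gamma$ which maps $B_0$ to
  $B_j$.
\end{lemma}
\begin{proof}
  We use \eqref{eq:conj}. If $\chi(g)\neq0$, then the conjugates of $g$ fill
  the coset $g\Gamma_2$. The set $A_j$ is the preimage of the set of
  generators of the cyclic group $\ker(\psi-j\chi)/\Gamma_2$ of order
  $\ell^2$, so it is a rational class.

  If $\chi(g)=0$, then $g^n=(u^n,nt)$ for $n\equiv0,1\bmod\ell$. Suppose
  that in addition $\psi(g)\neq0$. Then $g^\ell$ generates $\Gamma_2$. So
  $\langle g\rangle$ is normal and is the preimage of one of the $\ell$
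  lines in $\ker\chi/\Gamma_2\cong\F_\ell^2$ other than $N/\Gamma_2$. This
  gives (2). Moreover $(u',0)$ conjugates $g$ to $g^{u'}$ and
  $\Gamma=\langle g\rangle\rtimes U$. Hence there is an automorphism which
  fixes $U$ and maps $(1,1)$ to $g$.

  For $g\in N\setminus\Gamma_3$ the conjugates fill $g\Gamma_3$. Therefore
  the rational classes in $N\setminus\Gamma_3$ correspond to the lines in
  $N/\Gamma_3\cong\F_\ell^2$.
\end{proof}

In every finite $\ell$--quotient of $G_\Q$ we have
$\sigma_p\tau_p\sigma_p^{-1}=\tau_p^p$ for $p\neq\ell$, and $\tau_p$ is
trivial unless $p\equiv1\bmod\ell$. For an integer $p\equiv1\bmod\ell$ and
$g,h\in\Gamma$ we put
$$\lambda(p):=(p-1)/\ell\bmod\ell,\qquad o_p(g,h):=hgh^{-1}g^{-p}.$$
The element $o_p(g,h)$ depends only on $p$ modulo $\ell^3$ and on $g,h$
modulo $\Gamma_3$.

\begin{lemma}\label{lem:relation}
  Let $p\equiv1\bmod\ell$ and $g,h\in\Gamma$.
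  \begin{enumerate}
  \item If $\chi(g)=0$, then $o_p(g,h)$ depends on $h$ only modulo
    $\langle g\rangle\Gamma_2$.
  \item If $g=(1+\ell^2k,\ell k')\in N$, then $o_p(g,h)\in\Gamma_3$. It is
    trivial if and only if $k'(\chi(h)-\lambda(p))=k\psi(h)$ in $\F_\ell$.
  \item If $g\in A_j$, then $o_p(g,h)\in\Gamma_3$ if and only if
    $p\equiv1\bmod\ell^2$ and $h$ lies in
    $\langle g\rangle\Gamma_2=\ker(\psi-j\chi)$. In this case
    $$o_p\bigl((1,\ell x)g,(1,\ell x')h\bigr)
    =o_p(g,h)\cdot\bigl(1,\ell^2(\chi(h)x-\chi(g)x')\bigr).$$
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (1) holds since $\Gamma_2$ centralizes $\ker\chi$. Let $g=(u,t)$ and
  $h=(u',t')$. If $u^p\neq u$, then $o_p(g,h)\notin\Gamma_3$. If $u^p=u$,
  then \eqref{eq:conj} gives
  $$o_p(g,h)=\bigl(1,\,(u'-1-n)t-(u-1)t'\bigr),\qquad
  n:=1+u+\cdots+u^{p-2}.$$
  In (2) we have $u^p=u$ and $n\equiv p-1\bmod\ell^3$. In (3) the equation
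  $u^p=u$ means $p\equiv1\bmod\ell^2$, and then $\ell^2\mid n$. Both
  assertions follow by substitution.
\end{proof}

We construct homomorphisms by the method of Scholz and Reichardt. As in
\cite{KP}, we keep track of them through the images of the $\tau_p$.

\begin{lemma}\label{lem:lift}
  Let $\tilde G\to G$ be a central extension of finite $\ell$--groups with
  kernel of order $\ell$, and let $\rho:G_\Q\to G$ be a homomorphism. For
  the primes $p\equiv1\bmod\ell$ choose preimages $g_p,h_p\in\tilde G$ of
  $\rho(\tau_p),\rho(\sigma_p)$, with $g_p=1$ for almost all $p$. Then
  $\rho$ lifts to $\tilde G$ if and only if $h_pg_ph_p^{-1}=g_p^p$ for all
  these $p$. In this case exactly $\ell$ lifts map every $\tau_p$ to $g_p$.
\end{lemma}
\begin{proof}
  The map $H^2(\Q,\F_\ell)\to\prod_vH^2(\Q_v,\F_\ell)$ is injective, see
  \cite[Section 2.1]{Se}. The local group vanishes at the real place, and by
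  local duality it vanishes at $p$ unless $\mu_\ell\subseteq\Q_p$, i.e.\
  $p\equiv1\bmod\ell$. At these primes the given equation, which does not
  depend on the choice of the preimages, says that there is a local lift.
  Two lifts differ by a character $G_\Q\to\F_\ell$. The values of such a
  character at the $\tau_p$ can be prescribed, and they determine it up to
  one of the $\ell$ characters unramified outside $\ell$.
\end{proof}

\section{Extensions with Galois group $C_{\ell^3}\rtimes C_{\ell^2}$}
\label{sec:main}

Let $H$ be a height on $\FF:=\FF(\Gamma)$. Replacing $H$ by a power does not
change the ordering. So we assume that the smallest weight of a rational
class is $1$. We call the classes of weight $1$ \emph{minimal} and denote
their number by $b$. For $\SSS\subseteq\FF$ define
$$\Phi(\SSS;s):=\sum_{\rho\in\SSS}H(\rho)^{-s}.$$
By Lemma \ref{lem:lift} at most $\ell^5$ homomorphisms have given values at
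all $\tau_p$ with $p\neq\ell$. Hence these series converge for $s>1$. All
estimates below are for real $s>1$ close to $1$. We write $L:=1/(s-1)$, so
that
\begin{equation}\label{eq:dirichlet}
  \sum_{p\equiv a\bmod\ell^3}p^{-s}=\frac{\log L}{\varphi(\ell^3)}+O(1)
  \quad\mbox{for }\ell\nmid a.
\end{equation}

Let $\Lambda:G_\Q\to U$ be the cyclotomic character modulo $\ell^3$ followed
by the projection onto $U$. Let $\lambda:=\chi\circ\Lambda$. This character
cuts out $\B$, and $\lambda(\sigma_p)=\lambda(p)$ for $p\equiv1\bmod\ell$.
We split $\FF$ into
$$\FF_1:=\{\rho:\B\subseteq K_\rho\}\quad\mbox{and}\quad
\FF_0:=\FF\setminus\FF_1.$$
Thus $\rho\in\FF_1$ if and only if $\phi\circ\rho=\lambda$ for some non-zero
homomorphism $\phi:\Gamma\to\F_\ell$. For such a $\phi$ and $y\geq1$ let
$$\FF(\phi,y):=\{\rho\in\FF:\phi\circ\rho
\mbox{ is unramified at all }p\leq y,\ p\neq\ell\}.$$
We first bound the series of $\FF_0$ from above, and then the series of
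$\FF_1$ from below.

\begin{proposition}\label{prop:upper}
  We have $\Phi(\FF_0;s)\ll L^b$. Furthermore, for every $\phi\neq0$,
  $$\lim_{y\to\infty}\ \limsup_{s\to1}\
  L^{-b}\,\Phi(\FF_0\cap\FF(\phi,y);s)=0.$$
\end{proposition}
\begin{proof}
  Let $\rho\in\FF_0$ and let $\eta:G_\Q\to\Gamma^\ab$ be its reduction. The
  $\eta(\tau_p)$ with $p\neq\ell$ generate $\Gamma^\ab$. Otherwise $K_\rho$
  would contain a cyclic field of degree $\ell$ unramified outside $\ell$,
  and this field is $\B$. We may fix the component of $\eta$ at $\ell$, for
  which there are $\ell^3$ possibilities. Its value $v(p)$ at $\sigma_p$
  depends only on $p$ modulo $\ell^3$.

  Fix $\eta$, the set $S$ of primes $p\neq\ell$ ramified in $\rho$, and the
  rational class of $\rho(\tau_p)$ for each $p\in S$. Let $S_A\subseteq S$
  consist of the primes whose class is one of the $A_j$. For these, Lemma
  \ref{lem:relation}(3) requires
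  \begin{equation}\label{eq:condA}
    p\equiv1\bmod\ell^2\quad\mbox{and}\quad
    \eta(\sigma_p)\in\langle\eta(\tau_p)\rangle.
  \end{equation}
  Now fix the elements $\rho(\tau_p)$ for $p\in S\setminus S_A$ as well.
  Two homomorphisms $\rho$ with these data differ modulo $\Gamma_3$ by a
  character with values in $\Gamma_2/\Gamma_3\cong\F_\ell$. It is the sum of
  a multiple of $\lambda$ and a tame character $\pi$ unramified outside
  $S_A$. Since $\lambda$ vanishes on $G_p$ for $p\in S_A$, Lemma
  \ref{lem:relation}(3) gives
  \begin{equation}\label{eq:redei}
    \chi(\eta(\sigma_p))\pi(\tau_p)=\chi(\eta(\tau_p))\pi(\sigma_p)
    \quad\mbox{for all }p\in S_A.
  \end{equation}
  Let $k(\eta)$ be the number of these $\pi$. By Lemma \ref{lem:lift} the
  number of $\rho$ with the given data is at most $\ell^{|S_A|+2}k(\eta)$.

  If the elements $(\eta,\pi)(\tau_p)$ with $p\in S$ do not generate
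  $\Gamma^\ab\times\F_\ell$, then they generate the graph of a homomorphism
  $\Gamma^\ab\to\F_\ell$, and this homomorphism determines $\pi$. Hence
  $k(\eta)\leq\ell^2+k^*(\eta)$, where $k^*(\eta)$ counts the $\pi$ for
  which they do generate. Each of the two summands leads to a sum
  $\Sigma_\infty$ as in Section \ref{sec:abelian}, with $\mathfrak T$
  consisting of all sets of types which generate $V$. We describe the types.

  For the first summand take $V=\Gamma^\ab$. For a rational class $c$ let
  $I\leq V$ be the cyclic group generated by its image. We attach to $c$ one
  type for each admissible $a$ modulo $\ell^3$, with group $I$, weight
  $w(c)$ and interval $\R$.
  \begin{itemize}
  \item If $c$ is one of the $A_j$, we admit $a\equiv1\bmod\ell^2$. We put
    $f(x):=\ell$ if $x+v(a)\in I$, and $f(x):=0$ otherwise. This accounts
    for \eqref{eq:condA} and for the factor $\ell^{|S_A|}$.
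  \item For any other $c$ we admit $a\equiv1\bmod\ell$ and put
    $$f(x):=\varphi(|I|)^{-1}\#\{g\in c:o_a(g,h)=1\},$$
    where $h\in\Gamma$ is a preimage of $x+v(a)$. Here $|I|\leq\ell$, and
    $f$ is a function on $V/I$ by Lemma \ref{lem:relation}(1). The set on
    the right is stable under powers prime to $\ell$. So $f$ is the number
    of its elements above any given generator of $I$, and this bounds the
    number of choices for $\rho(\tau_p)$.
  \end{itemize}
  For the second summand take $V=\Gamma^\ab\times\F_\ell$. For $c=A_j$ we
  use each of the $\ell$ cyclic groups $I'$ which project isomorphically
  onto $I$. We put $f(x):=\ell$ if $x+(v(a),0)\in I'$, and $f(x):=0$
  otherwise. This expresses \eqref{eq:condA} and \eqref{eq:redei} together.
  For any other $c$ we use $I\times0$ and the previous function of the first
  coordinate.

  In both sums the types attached to a class $c$ satisfy
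  \begin{equation}\label{eq:mass}
    \sum_\nu\varphi(|I_\nu|)\bar f_\nu=\varphi(\ell^3).
  \end{equation}
  Indeed, for $c=A_j$ the left side is $\ell\varphi(\ell^2)$ in the first
  sum and $\ell^2\varphi(\ell^2)\ell^{-1}$ in the second. For the other
  classes it equals
  $$|\Gamma|^{-1}\#\{(g,h,a)\in c\times\Gamma\times(\Z/\ell^3\Z)^*:
  hgh^{-1}=g^a\},$$
  because the equation forces $a\equiv1\bmod\ell$. This is $\varphi(\ell^3)$
  since $\Gamma\times(\Z/\ell^3\Z)^*$ acts transitively on $c$. By
  \eqref{eq:dirichlet} and \eqref{eq:mass} we get $\Pi\ll L^b$. Theorem
  \ref{thm:abelian} with $Y=2$ and \eqref{eq:easy} prove the first
  assertion.

  For the second one we use the interval $(y,\infty)$ for all types attached
  to classes outside $\ker\phi$. Let $e^{\gamma}$ be the factor of $\Pi$
  coming from these types, and let $b'$ be the number of minimal classes
  outside $\ker\phi$. Every configuration which is counted contains such a
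  type, so
  $$\Sigma_1\ll L^{b-b'}(e^{\gamma}-1).$$
  If $b'=0$, then $\gamma\to0$ for $y\to\infty$, uniformly in $s$. If
  $b'>0$, then $\limsup_{s\to1}L^{-b'}e^{\gamma}\ll(\log y)^{-b'}$ by
  \eqref{eq:mass} and Mertens' theorem modulo $\ell^3$. In both cases
  $\eps(y):=\limsup_{s\to1}L^{-b}\Sigma_1$ tends to $0$. By Theorem
  \ref{thm:abelian} and \eqref{eq:easy},
  $$\limsup_{s\to1}L^{-b}\Sigma_\infty\leq|V|^Y\eps(y)+O(1/\log Y).$$
  Now let first $y$ and then $Y$ tend to infinity.
\end{proof}

\begin{proposition}\label{prop:lowerB}
  If some $B_j$ is minimal, then $\Phi(\FF_1;s)\gg L^b$. If all classes are
  minimal, then $\Phi(\FF_1;s)\gg L^{b+1}$.
\end{proposition}
\begin{proof}
  By Lemma \ref{lem:classes} we may assume $j=0$. Choose
  $t_p\in\Z/\ell^3\Z$ for the primes $p\equiv1\bmod\ell$, almost all of them
  zero, with $t_p=1$ at one fixed prime. We lift $\Lambda$ along
  $\Gamma\to\Gamma/\Gamma_3\to\Gamma/\Gamma_2\to U$ in such a way that
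  $\tau_p$ is mapped to $(1,t_p)$. Lemma \ref{lem:lift} allows this in each
  step, because $\Lambda(\sigma_p)=p$ and every element $(p,t')$ conjugates
  $(1,t_p)$ to its $p$-th power. The resulting $\rho$ satisfies
  $\chi\circ\rho=\lambda$, and $\psi\circ\rho$ is ramified at the fixed
  prime. So $\rho$ is surjective and lies in $\FF_1$. Therefore
  $$\Phi(\FF_1;s)\gg\prod_{p\equiv1\bmod\ell}(1+np^{-s})\gg L^{n/(\ell-1)},$$
  where $n$ is the number of elements $(1,t)$ of weight $1$. The class $B_0$
  contributes $\ell^2$ to $n/(\ell-1)$. The classes
  $\Gamma_2\setminus\Gamma_3$ and $\Gamma_3\setminus\{1\}$ contribute $\ell$
  and $1$ if they are minimal. Apart from these two there are only
  $3\ell\leq\ell^2$ classes, so $n/(\ell-1)\geq b$. If all classes are
  minimal, then $n/(\ell-1)=\ell^2+\ell+1>3\ell+2=b$.
\end{proof}

In the remaining case the last lifting step is obstructed. We remove the
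obstruction by solving a linear system, whose matrix is a R\'edei matrix
with one extra column.

\begin{proposition}\label{prop:lowerA}
  If no $B_j$ is minimal, then $\Phi(\FF_1;s)\gg L^b$.
\end{proposition}
\begin{proof}
  Fix a prime $r\equiv1\bmod\ell^2$. Let $y'>y>r$ be constants to be chosen
  later, and let $b'$ be the number of minimal classes in $N$. If some $A_j$
  is minimal, we fix such a $j$ and put $J:=(y,\infty)$. Then
  $b\leq\ell+b'$. Otherwise we put $j:=0$ and $J:=(y,y']$. Then $b=b'$.

  Consider the tame characters $0\neq\alpha:G_\Q\to\F_\ell$ with
  $\alpha(\sigma_r)=0$ whose set $S_\alpha$ of ramified primes consists of
  primes $p\in J$ with $p\equiv1\bmod\ell^2$. The tame characters
  $\pi:G_\Q\to\F_\ell$ unramified outside $S_\alpha\cup\{r\}$ form a space
  of dimension $|S_\alpha|+1$. On it we define the linear map
  $$R_\alpha(\pi):=\bigl(\alpha(\sigma_p)\pi(\tau_p)
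  -\alpha(\tau_p)\pi(\sigma_p)\bigr)_{p\in S_\alpha}\in\F_\ell^{S_\alpha}.$$
  We call $\alpha$ \emph{good} if $R_\alpha$ is surjective. Since
  $R_\alpha(\alpha)=0$, the kernel has $\ell$ elements for good $\alpha$ and
  at least $\ell^2$ elements otherwise.

  For $a\equiv1\bmod\ell$ and $x\in\F_\ell$ let $f_a(x)$ be the number of
  elements $(1+\ell^2k,\ell k')\in N$ of weight $1$ with
  \begin{equation}\label{eq:condN}
    k'(x-\lambda(a))=k(jx+\lambda(a)).
  \end{equation}
  Finally put
  $$W(\alpha):=\prod_{p\in S_\alpha}\frac{\ell^2}{p^s}
  \prod_{\substack{p>y,\ p\notin S_\alpha\\ p\equiv1\bmod\ell}}
  \Bigl(1+\frac{f_p(\alpha(\sigma_p))}{p^s}\Bigr).$$

  \emph{Step 1: We show
  $\Phi(\FF_1;s)\gg\sum_{\alpha\ \mathrm{good}}W(\alpha)$.}
  Let $\alpha$ be good. Choose a finite set $S'$ of primes from the second
  product. For each $p\in S'$ choose an element $g_p\in N$ counted by
  $f_p(\alpha(\sigma_p))$. There are $\ell^{|S_\alpha|}$ tame homomorphisms
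  $\tilde\alpha:G_\Q\to U$ with $\chi\circ\tilde\alpha=\alpha$ which are
  unramified outside $S_\alpha\cup S'$ and map $\tau_p$ to the first
  coordinate of $g_p$ for $p\in S'$. For each of them
  $$\eta:=(\tilde\alpha,\ j\alpha+\lambda):
  G_\Q\to U\times\F_\ell=\Gamma^\ab$$
  is surjective, because $\alpha$ and $\lambda$ are linearly independent.
  Moreover $(\psi-j\chi)\circ\eta=\lambda$, which vanishes on $G_p$ for
  $p\in S_\alpha$. By Lemmas \ref{lem:relation} and \ref{lem:lift} we can
  lift $\eta$ to $\Gamma/\Gamma_3$, with $\tau_p\mapsto g_p$ for $p\in S'$
  and without ramification outside $S_\alpha\cup S'\cup\{\ell\}$.

  We multiply this lift by $(1,\ell\pi)$. By Lemma \ref{lem:relation}(3)
  this changes the vector of the obstructions $o_p\in\Gamma_3\cong\F_\ell$,
  $p\in S_\alpha$, by $R_\alpha(\pi)$. As $\alpha$ is good, we can choose
  $\pi$ so that they all vanish. The obstructions at $p\in S'$ vanish by
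  \eqref{eq:condN} and Lemma \ref{lem:relation}(2). The same lemma applies
  at $r$, where $k=0$ and $\alpha(\sigma_r)=\lambda(r)=0$. So Lemma
  \ref{lem:lift} gives at least $\ell^{|S_\alpha|}$ lifts $\rho\in\FF_1$
  with $\rho(\tau_p)=g_p$ for $p\in S'$ which are unramified outside
  $S_\alpha\cup S'\cup\{r,\ell\}$.

  For $p\in S_\alpha$ we have $\rho(\tau_p)\in A_j$. Since $A_j$ is minimal
  or $J$ is bounded, we get $H(\rho)\ll\prod_{p\in S_\alpha\cup S'}p$. The
  data $\alpha$, $\tilde\alpha$, $S'$ and $(g_p)$ can be read off from
  $\rho$. This completes Step 1.

  \emph{Step 2: We count the good characters.} We apply Theorem
  \ref{thm:abelian} twice, with all $w_\nu=1$. First let $V=\F_\ell$, with
  the following types.
  $$\begin{array}{c|c|c|c|c}
    & I_\nu & a_\nu & f_\nu & J_\nu\\ \hline
    \mathrm{(i)} & \F_\ell & a\equiv1\bmod\ell^2 & \ell^2 & J\\
    \mathrm{(ii)} & 0 & a\equiv1\bmod\ell & f_a & (y,\infty)\\
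    \mathrm{(iii)} & 0 & r & \mathbf 1_{\{0\}} & [r,r]
  \end{array}$$
  We require that a type (i) and the type (iii) occur. Then
  $\Sigma_\infty=r^{-s}\sum_\alpha W(\alpha)$.

  Next let $V=\F_\ell^2$, in order to count pairs $(\alpha,\pi)$. In (i) we
  let $I_\nu$ be any of the $\ell$ lines other than $0\times\F_\ell$, with
  $f_\nu=\ell^2\mathbf 1_{I_\nu}$. In (iii) we allow $I_\nu=0$ and
  $I_\nu=0\times\F_\ell$. In (ii) and (iii) we apply the previous functions
  to the first coordinate. We require that types (i) and (iii) occur and
  that the occurring groups generate $V$. The latter means that $\pi$ is not
  a multiple of $\alpha$. Calling the new sums $\Sigma'_Y$, we have
  $$\Sigma'_\infty=r^{-s}\sum_\alpha W(\alpha)
  \bigl(|\ker R_\alpha|-\ell\bigr).$$
  The two values of $\Pi$ agree up to a bounded factor. For a given $\alpha$
  there are at most $\ell^{|S_\alpha|+1}$ choices for $\pi$, and the mean
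  values in (i) have been divided by $\ell$. Hence
  $\Sigma'_y\leq\ell\Sigma_y$. Theorem \ref{thm:abelian} with $Y=y$ gives
  \begin{equation}\label{eq:good}
    r^{-s}\sum_{\alpha\ \mathrm{good}}W(\alpha)
    \geq\Sigma_\infty-\frac{\Sigma'_\infty}{\ell^2-\ell}
    \geq\frac{\ell-2}{\ell-1}\Sigma_y-O\Bigl(\frac{\Pi}{\log y}\Bigr),
  \end{equation}
  with a constant independent of $y$ and $y'$.

  Detecting $\alpha(\sigma_r)=0$ by the characters $\xi$ of $\F_\ell$, we
  find
  $$r^s\Sigma_y=\frac1\ell\sum_\xi\prod_p
  \Bigl(1+\frac{\bar f_p+\ell^2c_p(\xi)}{p^s}\Bigr)
  -\prod_p\Bigl(1+\frac{\bar f_p}{p^s}\Bigr).$$
  The products run over $p>y$ with $p\equiv1\bmod\ell$. Here
  $c_p(\xi):=\sum_{\alpha_p\neq0}\xi(\alpha_p(r))\in\{\ell-1,-1\}$ if $p$
  fits a type (i), and $c_p(\xi):=0$ otherwise. All factors are positive
  since $y>\ell^2$, so we may drop the terms with $\xi\neq1$. The product
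  for $\xi=1$ is $\asymp\Pi$. The subtracted product is
  $\ll\Pi\exp(-\sum p^{-s})$, where $p$ runs over the primes fitting a type
  (i). For given $y$ this sum is as large as we wish when $y'$ is large and
  $s$ is close to $1$. Then $\Sigma_y\gg\Pi$ with a constant independent of
  $y$. We now fix $y$ so large that the right side of \eqref{eq:good} is
  $\gg\Pi$, and afterwards we fix $y'$.

  It remains to estimate $\Pi$ by \eqref{eq:dirichlet}. If $J$ is unbounded,
  the types (i) contribute the exponent
  $(\ell-1)\ell^2/\varphi(\ell^2)=\ell$. The types (ii) contribute
  $(\ell-1)^{-1}\sum_gP(g)$. Here $g$ runs over the elements of weight $1$
  in $N$, and $P(g)$ is the proportion of pairs
  $(x,\lambda(a))\in\F_\ell^2$ satisfying \eqref{eq:condN}. This is one
  homogeneous linear equation. So $P(g)\geq1/\ell$, and $P(g)=1$ for
  $g\in\Gamma_3$. By Lemma \ref{lem:classes} each minimal class in $N$
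  contributes at least $1$. Therefore $\Pi\gg L^b$.
\end{proof}

Suppose that $\SSS\subseteq\SSS'\subseteq\FF$ and that
$\Phi(\SSS';s)\to\infty$ for $s\to1$. By partial summation, every limit point
of $\Phi(\SSS;s)/\Phi(\SSS';s)$ then lies between the lower and the upper
limit of $Z(\SSS;x)/Z(\SSS';x)$. Together with Propositions
\ref{prop:upper}, \ref{prop:lowerB} and \ref{prop:lowerA} this proves our
main result.

\begin{theorem}\label{main}
  Let $\ell$ be an odd prime and let $H$ be any height on $\FF(\Gamma)$,
  normalized to have smallest weight $1$. Then
  $$\liminf_{s\to1}\frac{\Phi(\FF_1;s)}{\Phi(\FF;s)}>0.$$
  In particular $\B$ accumulates for $H$, and Question \ref{qu} has a
  negative answer. If $H$ is the product of the ramified primes, then the
  quotient tends to $1$.
\end{theorem}

For $p\neq\ell$ let $\mu_p$ be the probability measure on
$\Hom(G_p,\Gamma)$ which gives $\rho_p$ a mass proportional to
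$p^{-w(\rho_p(\tau_p))}$. The Malle--Bhargava principle predicts that the
restrictions of $\rho$ to the groups $G_p$ are independent and have these
distributions. It fails even if we disregard finitely many primes.

\begin{corollary}\label{cor:MB}
  For every height on $\FF(\Gamma)$ and every $y$ there is a finite set $S$
  of primes larger than $y$ such that $(\rho|_{G_p})_{p\in S}$ does not have
  the limiting distribution $\prod_{p\in S}\mu_p$.
\end{corollary}
\begin{proof}
  For $\phi\neq0$ the event $\phi\circ\rho_p=\lambda|_{G_p}$ has measure
  $1/\ell+O(1/p)$. If the limiting distribution at $S$ is as predicted, then
  $\FF_1$ has upper density at most $\ell^2\prod_{p\in S}(1/\ell+O(1/p))$.
  For a set $S$ of sufficiently many large primes this contradicts Theorem
  \ref{main}.
\end{proof}

All fields $K_\rho$ are totally real. Let $q$ be an odd prime dividing
neither $\ell$ nor the class number of $\B$. For $\ell=3$ every $q\geq5$
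will do. The Cohen--Lenstra--Martinet heuristics predict that
$\Cl_{K_\rho}\otimes\Z_q$ is isomorphic to a given finite
$\Z_q[\Gamma]$--module without non-zero invariants with a positive
probability, see \cite[Sections 1 and 2]{BL}. We take
$$M:=\F_q[\Gamma/N]/\F_q,\qquad
\SSS_M:=\{\rho\in\FF:\Cl_{K_\rho}\otimes\Z_q\cong M\}.$$
For quadratic fields one expects that finitely many local conditions have no
influence on such probabilities \cite{Wo2}. For $\Gamma$ this fails for
every height.

\begin{corollary}\label{cor:CLM}
  \begin{enumerate}
  \item For every height and every $\eps>0$ there is a set
    $\SSS\subseteq\FF$ of positive upper density, defined by conditions on
    the inertia groups at finitely many primes, such that
    $$\liminf_{x\to\infty}Z(\SSS\cap\SSS_M;x)/Z(\SSS;x)<\eps.$$
  \item For the product of the ramified primes we have
    $$\liminf_{x\to\infty}Z(\SSS_M;x)/Z(\FF;x)=0.$$
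    Hence \cite[Conjecture 1.5]{BL} fails for the indicator function of a
    single module.
  \end{enumerate}
\end{corollary}
\begin{proof}
  The module $M$ has non-zero invariants under every subgroup of index
  $\ell$. If $\phi\circ\rho=\lambda$, then the invariants of
  $\Cl_{K_\rho}\otimes\Z_q$ under $\ker\phi$ are $\Cl_\B\otimes\Z_q=0$. So
  $\SSS_M\subseteq\FF_0$, and (2) follows from Theorem \ref{main}.

  For (1) we use Theorem \ref{main} to choose $\phi$ and a sequence $s\to1$
  along which
  $$\Phi(\{\rho:\phi\circ\rho=\lambda\};s)\gg\Phi(\FF;s)\gg L^b.$$
  The set on the left is contained in $\FF(\phi,y)$ for every $y$. By the
  second part of Proposition \ref{prop:upper} we can take
  $\SSS:=\FF(\phi,y)$ with $y$ sufficiently large.
\end{proof}

\end{document}
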